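# A short proof of the Coman–Guedj theorem on dynamical Lelong numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a polynomial automorphism of $\mathbb C^k$ that contracts the hyperplane at infinity to a point outside its indeterminacy set $I^+$. Coman and Guedj found the limit of the normalized pull-backs of any positive closed $(1,1)$-current, and identified the mass lost to infinity with a dynamical Lelong number. We give a short proof from textbook pluripotential theory. The convergence follows from Skoda's theorem and the constancy of the Jacobian. The identification follows from one Stokes estimate. The proof also removes the hypothesis that $I^+$ is attracting for $f^{-1}$.

## 1. Introduction

### Setting

Let $f$ be a polynomial automorphism of $\mathbb C^k$ of degree $\lambda\ge2$. Extend it to a rational map of $\mathbb P^k=\mathbb C^k\cup H$, where $H=\{t=0\}$, and let $I^+\subset H$ be its indeterminacy set. We assume throughout that

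$$f(H\setminus I^+)\text{ is a single point }X,\text{ and }X\notin I^+.\tag{$*$}$$

Then $f$ maps $\mathbb P^k\setminus I^+$ holomorphically into itself, and $\deg f^n=\lambda^n$. Let $\omega$ be the Fubini–Study form, with $\int\omega^k=1$. The mass of a positive $(p,p)$-current $S$ is $\int S\wedge\omega^{k-p}$. The Green current is $T_+=\lim\lambda^{-n}(f^n)^*\omega$; see [Sib]. Put

$$\delta_2(f^n)=\int_{\mathbb C^k}(f^n)^*\omega^2\wedge\omega^{k-2},\qquad \lambda_2=\lim_n\delta_2(f^n)^{1/n}.$$

Thus $\delta_2(f^n)$ is the degree of the preimage of a generic linear subspace of codimension 2, and $\lambda_2$ is the second dynamical degree.

Fix a smooth positive closed $(k-1,k-1)$-form $\Theta$ of mass 1 whose support avoids $I^+$. If $\lambda>\lambda_2$, the currents

$$\sigma_n=\lambda^{-n}(f^n)_*\Theta=\lambda^{-n}(f^{-n})^*\Theta$$

converge to a positive closed current $\sigma_-$, constructed in [GS]. For a positive closed current $S=\omega+dd^c\varphi$, Coman and Guedj define

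$$S\wedge\sigma_-=\omega\wedge\sigma_-+dd^c(\varphi\,\sigma_-),\qquad \nu(S,\sigma_-)=(S\wedge\sigma_-)(\{X\}).$$

Corollary 4 below reproves that these definitions make sense. The ordinary Lelong number at a point $x$ is written $\nu(S,x)$.

### Previous results

**Theorem (Coman–Guedj [CG, Theorem 1]).** *Assume $(*)$, that $\lambda>\lambda_2$, and that $I^+$ is attracting for $f^{-1}$. For every positive closed $(1,1)$-current $S$ of mass 1 on $\mathbb P^k$,*

$$\lambda^{-n}(f^n)^*S\longrightarrow c_S[H]+(1-c_S)T_+,\qquad c_S=\nu(S,\sigma_-)\in[0,1].$$

*Moreover, $c_S>0$ if and only if $\nu(S,X)>0$.*

This extends work of Bedford–Smillie [BS] and Fornæss–Sibony [FS] on Hénon maps. The positivity criterion rests on earlier work of Guedj [G1]. Remark 2.3 of [CG] indicates how to obtain the convergence under $(*)$ alone, without an interpretation of $c_S$.

Later papers, including [DS1, DS2, A], give sufficient conditions for convergence to the Green currents of regular automorphisms. I know of no proof of the full theorem above other than the original one.

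### What is new

**Theorem.** *Assume $(*)$. Let $S$ be a positive closed $(1,1)$-current of mass 1 on $\mathbb P^k$. Put $S_n=\lambda^{-n}(f^n)^*S$, and let $c_n$ be the mass of $S_n$ on $H$.*

**(A)** *The numbers $c_n$ increase to a limit $c\in[0,1]$, and*

$$S_n\longrightarrow c[H]+(1-c)T_+,\qquad \frac{\nu(S,X)}{\lambda}\le c\le(k+1)\,\nu(S,X).$$

**(B)** *If $\lambda>\lambda_2$, then $c=\nu(S,\sigma_-)$.*

This contains the Coman–Guedj theorem. It makes the positivity criterion quantitative, and it identifies $c$ without the attraction hypothesis. The proof also gives almost everywhere convergence of the potentials.

For example, (B) applies to $(x,y,z)\mapsto(x^2-xz+y,\,z,\,x)$, which has $\lambda=2$ and $\lambda_2=(1+\sqrt5)/2$ by [CG, Theorem 3.1]. Here $I^+$ is not attracting for the inverse, since the line $x=y=z$ consists of fixed points and accumulates on $I^+$.

The main contribution is the simpler proof.

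| Step | In [CG] | Here |
|---|---|---|
| Convergence | Guedj's volume estimate; the Favre–Kiselman upper bound for Lelong numbers of pull-backs; the invariant measure $T_+\wedge\sigma_-$ and its integrability theorem | Lemma 2 |
| Positivity criterion | Quoted from Guedj's work | A case of the same inequalities |
| $c=\nu(S,\sigma_-)$ | The description of $\operatorname{supp}\sigma_-$; two convergence theorems for wedge products; semicontinuity and a transformation rule for $\nu(\cdot,\sigma_-)$ | Lemma 3, applied to an explicit cut-off |

Several ideas are borrowed, though every dynamical step is proved here.

- The sequence $c_n$, inequality (5), and the splitting of $\omega$ in Corollary 4 come from [CG].
- Playing the integrability of potentials against volume contraction is a classical method [FS, G1, G2].
- The potential $R$ and the series $\sum\lambda^{-j}\delta_2(f^j)$ come from the construction of $\sigma_-$ in [GS].
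- Measuring a test form $\Phi$ by writing $dd^c\Phi$ as a difference of positive closed forms is a technique of Dinh and Sibony; see [DS2].

## 2. Preliminaries

We take $dd^c=\frac i\pi\partial\bar\partial$, and positivity of forms means strong positivity. A function is *qpsh* if it is locally the sum of a plurisubharmonic function and a smooth one. A qpsh function $\varphi$ is *$\omega$-psh* if $\omega+dd^c\varphi\ge0$. Besides the basic calculus of positive currents [D], we use four standard facts.

**(F1)** A positive closed $(1,1)$-current on $\mathbb P^k$ decomposes as $S=\gamma[H]+S'$. Here $S'$ is positive, closed and has no mass on $H$, and $\gamma=\nu(S,x)$ for almost every $x\in H$ ([Siu]; [D, Ch. III]).

**(F2)** If $\psi$ is qpsh and $b>\nu(\psi,x)$, then $e^{-2\psi/b}$ is integrable near $x$ [Sk].

**(F3)** Every $\omega$-psh function is a decreasing limit of smooth $\omega$-psh functions. A sequence of $\omega$-psh functions that is uniformly bounded above either tends uniformly to $-\infty$ or has an $L^1$-convergent subsequence [GZ]. In particular, if such a sequence converges almost everywhere to a finite function, it converges in $L^1$.

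**(F4)** An exact real $(p,p)$-current $\Xi$ on $\mathbb P^k$ equals $dd^cR$ for a real current $R$ that is smooth on every open set where $\Xi$ is smooth. This is the $dd^c$-lemma with elliptic regularity: take for $R$ the real part of a suitable multiple of $\partial^*\bar\partial^*\mathcal G^2\Xi$, where $\mathcal G$ is the Green operator of Hodge theory.

### Coordinates and potentials

After a unitary change of coordinates, $X=[1:0:\dots:0]$ in the coordinates $[z_1:\dots:z_k:t]$. Write $f=(P_1,\dots,P_k)$. Condition $(*)$ says that $\deg P_j\le\lambda-1$ for $j\ge2$, and that $z_1^\lambda$ has a nonzero coefficient in $P_1$. With $z'=(z_2,\dots,z_k)$, put

$$\rho=\tfrac12\log(1+|z|^2),\qquad \rho'=\tfrac12\log(1+|z'|^2),\qquad \ell=\rho'-\rho .$$

In homogeneous coordinates, $\ell=\log\big(|(z',t)|/|(z,t)|\big)$ is the logarithm of the chordal distance to $X$. It is $\omega$-psh and smooth on $\mathbb P^k\setminus\{X\}$, and $-\rho\le\ell\le0$.

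The form of $f$ gives a constant $C>0$ such that

$$\rho\circ f\le\lambda\rho+C,\qquad \rho'\circ f\le(\lambda-1)\rho+C\qquad\text{on }\mathbb C^k,\tag{1}$$

$$\rho\circ f\ge\lambda\rho-C\qquad\text{near }X.\tag{2}$$

Let $G_n=\lambda^{-n}\rho\circ f^n\ge0$. By (1), the sequence $G_n+C\lambda^{-n}$ decreases. Hence $G_n$ converges pointwise to a function $G\ge0$, and

$$G_n\le\rho+C.\tag{3}$$

We regard functions on $\mathbb C^k$ as defined almost everywhere on $\mathbb P^k$. Then $[H]=\omega-dd^c\rho$ and $\lambda^{-n}(f^n)^*\omega=\omega+dd^c(G_n-\rho)$. Write $S=\omega+dd^c\varphi$, and put

$$u=\varphi+\rho,\qquad u_n=\lambda^{-n}u\circ f^n=G_n+\lambda^{-n}\varphi\circ f^n.$$

On $\mathbb P^k$ we then have

$$S_n=\omega+dd^c(u_n-\rho),\qquad T_+=\omega+dd^c(G-\rho).\tag{4}$$

**Lemma 1.**

(a) *If $G(z)>0$, then $f^n(z)\to X$.*

(b) *For each $M>0$ there is an open neighbourhood $W$ of $X$ such that, on $W\cap\mathbb C^k$,*

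$$G\ge\rho-C>0\qquad\text{and}\qquad \ell\circ f^n\le-M\lambda^n\quad\text{for all }n\ge0.$$

*Proof.* (a) By (1),

$$\lambda^{-n}\ell\circ f^{n+1}\le(\lambda-1)G_n-\lambda G_{n+1}+C\lambda^{-n}\longrightarrow-G.$$

So $\ell(f^n(z))\to-\infty$ when $G(z)>0$.

(b) Let $W=\{\ell<-A,\ \rho>A+2C\}$, where $\rho=+\infty$ on $H$. Take $A\ge\lambda M$ so large that (2) holds on $W\cap\mathbb C^k$. On this set, (1) and (2) give

$$\ell\circ f\le2C-\rho<-A,\qquad \rho\circ f-C\ge\lambda(\rho-C).$$

So $f$ maps $W\cap\mathbb C^k$ into itself, and by induction

$$\rho\circ f^n-C\ge\lambda^n(\rho-C)\ge\lambda^n(A+C).$$

It follows that $G\ge\rho-C>0$ and that $\ell\circ f^{n+1}\le2C-\rho\circ f^n\le-A\lambda^n\le-M\lambda^{n+1}$. Also $\ell<-A\le-M$. ∎

By (3) and (b), the potential $G-\rho$ is bounded near $X$. By (F1), **$T_+$ has no mass on $H$**.

## 3. Proof of (A)

**Lemma 2.** *Let $\psi$ be qpsh on $\mathbb P^k$. Almost everywhere on $\mathbb C^k$,*

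$$-(k+1)\,\nu(\psi,X)\,G\ \le\ \liminf_n\lambda^{-n}\psi\circ f^n\ \le\ \limsup_n\lambda^{-n}\psi\circ f^n\ \le\ 0.$$

*Proof.* The upper bound holds because $\psi$ is bounded above.

Suppose that $b>0$, that $V\subset\mathbb P^k$ is open, and that $\int_Ve^{-2\psi/b}\,\omega^k<\infty$. The measure $\omega^k$ is a constant multiple of $e^{-2(k+1)\rho}$ times Lebesgue measure. So

$$F=\mathbf 1_V\exp\big(-2\psi/b-2(k+1)\rho\big)$$

is Lebesgue integrable on $\mathbb C^k$.

The Jacobian determinant of $f$ is a nonzero constant $J$, so $\int F\circ f^n=|J|^{-2n}\int F$. The series $\sum_n2^{-n}|J|^{2n}F\circ f^n$ therefore has finite integral, and converges at almost every $z$. At such a point its terms are bounded. Taking logarithms gives

$$\psi(f^n(z))\ge-(k+1)\,b\,\rho(f^n(z))-O(n)\qquad\text{whenever }f^n(z)\in V.$$

Hence $\liminf\lambda^{-n}\psi(f^n(z))\ge-(k+1)\,b\,G(z)$ for almost every $z$ whose orbit eventually stays in $V$.

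On $\{G=0\}$, apply this with $V=\mathbb P^k$ and $b$ large, as (F2) and compactness allow. On $\{G>0\}$, apply it with $b=\nu(\psi,X)+1/i$ and $V$ a small neighbourhood of $X$, as (F2) and Lemma 1(a) allow. Then let the integer $i$ tend to infinity. ∎

By (F1), write $S_p=c_p[H]+S_p'$, and put $\nu_p=\nu(S'_p,X)$. Since $f^*[H]=\lambda[H]$,

$$S_{p+1}=c_p[H]+\lambda^{-1}f^*S'_p .$$

Take Lelong numbers at a generic point of $H\setminus I^+$. This point maps to $X$, and Lelong numbers do not decrease under holomorphic pull-back. So

$$c_{p+1}\ge c_p+\nu_p/\lambda.\tag{5}$$

As $0\le c_p\le1$, the numbers $c_p$ increase to some $c\in[0,1]$, and $\nu_p\to0$.

Put $\psi_p=u_p-(1-c_p)\rho$. By (4), $S'_p=(1-c_p)\omega+dd^c\psi_p$. So $\psi_p$ defines a qpsh function on $\mathbb P^k$, with Lelong number $\nu_p$ at $X$. Since

$$u_{p+n}=(1-c_p)G_n+\lambda^{-n}\psi_p\circ f^n,$$

Lemma 2 shows that, almost everywhere and for all $p$,

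$$\big(1-c_p-(k+1)\nu_p\big)G\ \le\ \liminf_n u_n\ \le\ \limsup_n u_n\ \le\ (1-c_p)G.\tag{6}$$

Letting $p\to\infty$ gives

$$u_n\longrightarrow(1-c)G\quad\text{almost everywhere.}$$

The $\omega$-psh functions $u_n-\rho$ are uniformly bounded above by (3), so they converge in $L^1(\mathbb P^k)$ by (F3). By (4),

$$S_n\longrightarrow\omega+dd^c\big((1-c)G-\rho\big)=c[H]+(1-c)T_+ .$$

Finally, take $p=0$ in (5) and (6). Since $G>0$ on a nonempty open set, we get

$$c_0+\nu_0/\lambda\le c\le c_0+(k+1)\nu_0.$$

As $\nu(S,X)=c_0+\nu_0$, the stated bounds follow. This proves (A). ∎

## 4. Proof of (B)

Assume now that $\lambda>\lambda_2$. Then the numbers

$$\varepsilon_n=\sum_{j\ge n}\lambda^{-j}\delta_2(f^j)$$

are finite and tend to $0$.

Each $\sigma_n$ is positive and closed, of mass $\int\lambda^{-n}(f^n)^*\omega\wedge\Theta=1$. It is smooth on $\mathbb C^k$. Its support lies in the compact set $f^n(\operatorname{supp}\Theta)$, which meets $H$ only at $X$. So $\sigma_n$ is smooth on $\mathbb P^k\setminus\{X\}$.

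**Lemma 3.** *For each $M>0$ there is a constant $K_M$ with the following property. Let $n\ge0$, and let $\Phi$ be a smooth real $(1,1)$-form on $\mathbb P^k$ that vanishes on $\{\ell\le-M\lambda^n\}$. Suppose that $dd^c\Phi=\Omega_+-\Omega_-$, where $\Omega_\pm$ are smooth positive closed forms of mass $m$. Then*

$$\sum_{j\ge n}\big|\langle\sigma_{j+1}-\sigma_j,\Phi\rangle\big|\le K_M\,m\,\varepsilon_n .$$

*Proof.* Take $W$ from Lemma 1(b). The currents $\sigma_1$ and $\sigma_0$ have equal mass, so their difference is exact. Apply (F4) and cut off the potential near $X$. This gives a smooth real $(k-2,k-2)$-form $R$ on $\mathbb P^k$ with

$$\sigma_1-\sigma_0=dd^cR\quad\text{outside }W.$$

Choose $K$ with $-K\omega^{k-2}\le R\le K\omega^{k-2}$.

For $j\ge n$, the form $(f^j)^*\Phi$ vanishes on $W\cap\mathbb C^k$ by Lemma 1(b). Therefore

$$\begin{aligned}
\lambda^j\langle\sigma_{j+1}-\sigma_j,\Phi\rangle
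&=\int_{\mathbb C^k}(f^j)^*\Phi\wedge(\sigma_1-\sigma_0)\\
&=\int_{\mathbb C^k}(f^j)^*\Phi\wedge dd^cR
=\int_{\mathbb C^k}(f^j)^*(\Omega_+-\Omega_-)\wedge R .
\end{aligned}$$

The last equality is Stokes' formula. There is no boundary term, because both sides are integrals of smooth forms on $\mathbb P^k\times\mathbb P^k$ over a compact analytic set, the closure of the graph of $f^j$.

The forms $\Omega_\pm$ are cohomologous to $m\omega^2$. So Stokes' formula on the same set gives

$$\int_{\mathbb C^k}(f^j)^*\Omega_\pm\wedge\omega^{k-2}=m\,\delta_2(f^j).$$

Hence $|\langle\sigma_{j+1}-\sigma_j,\Phi\rangle|\le2Km\,\lambda^{-j}\delta_2(f^j)$. Sum over $j\ge n$. ∎

We first use the lemma to justify the definition of $\nu(S,\sigma_-)$.

**Corollary 4.** *The currents $\sigma_n$ converge to a positive closed current $\sigma_-$ of mass 1. Every $\omega$-psh function $\varphi$ is integrable with respect to $\sigma_-\wedge\omega$. If smooth $\omega$-psh functions $\varphi_i$ decrease to $\varphi$, then the probability measures $(\omega+dd^c\varphi_i)\wedge\sigma_-$ converge weakly to $(\omega+dd^c\varphi)\wedge\sigma_-$.*

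*Proof.* Lemma 3 applies to any real test form that vanishes near $X$: take $n=0$ and $\Omega_-=m\omega^2$, with $M$ and $m$ large. So all cluster values of $(\sigma_n)$ agree outside $X$. They are positive closed currents of bidimension $(1,1)$, so they have no mass at a point. Hence they coincide.

Choose a smooth function $\tau$ on $\mathbb P^k$ such that $\beta=\omega-dd^c\tau$ vanishes on the coordinate ball $\{\ell\le-1\}$. Choose $B>0$ with $\beta+B\omega\ge0$. For smooth $\omega$-psh $\varphi$, integration by parts gives

$$\langle\sigma_-,\varphi\,\omega\rangle=\langle\Theta,\varphi\beta\rangle+\langle\sigma_--\Theta,\varphi\beta\rangle+\langle\sigma_-,\tau\,dd^c\varphi\rangle .$$

The first term is $O(\|\varphi\|_{L^1})$. The third has modulus at most $2\sup|\tau|$, because $dd^c\varphi\wedge\sigma_-$ is a difference of probability measures. For the second, expand

$$dd^c(\varphi\beta)=\big((\omega+dd^c\varphi)-\omega\big)\wedge\big((\beta+B\omega)-B\omega\big).$$

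Lemma 3, with $n=0$, $M=1$ and $m=2B+1$, then bounds it independently of $\varphi$. Thus

$$|\langle\sigma_-,\varphi\,\omega\rangle|\le\mathrm{const}\cdot(1+\|\varphi\|_{L^1}).$$

For general $\varphi$, apply this bound to the $\varphi_i$. Monotone convergence gives the integrability, and dominated convergence gives $\varphi_i\sigma_-\to\varphi\,\sigma_-$. Applying $dd^c$ proves the last assertion. ∎

### Identification of $c$

The idea is to remove $X$ with cut-off functions that shrink at the speed of the dynamics and remain $\omega$-psh. Lemma 3 then applies to all of them with the same constant.

Fix a smooth convex nondecreasing function $h$ on $\mathbb R$ with $h=0$ on $(-\infty,-1]$ and $h(0)=1$. Fix $M\ge h'(0)$, and put

$$\chi_n=h\Big(\frac{\ell}{M\lambda^n}\Big).$$

Each $\chi_n$ is smooth on $\mathbb P^k$ and vanishes on $\{\ell\le-M\lambda^n\}$. The sequence increases to the indicator function of $\mathbb P^k\setminus\{X\}$. Since $h$ is convex, $\ell\le 0$ and $dd^c\ell\ge-\omega$, we have

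$$dd^c\chi_n\ge-\frac{h'(0)}{M\lambda^n}\,\omega\ge-\omega .$$

Suppose first that $S$ is smooth. Then

$$dd^c(\chi_nS)=(\omega+dd^c\chi_n)\wedge S-\omega\wedge S,$$

so Lemma 3 with $\Phi=\chi_nS$ and $m=1$ gives

$$\Big|\int\chi_n\,S\wedge\sigma_-\ -\ \langle S,\chi_n\sigma_n\rangle\Big|\le K_M\,\varepsilon_n .\tag{7}$$

The bound does not depend on $S$, so (7) extends to every $S$ by decreasing smooth approximation of its potential. Indeed, the first term passes to the limit by Corollary 4. The second does so because $\chi_n\sigma_n$ is a smooth form with compact support in $\mathbb C^k$.

As $n\to\infty$, the first term of (7) tends to $1-\nu(S,\sigma_-)$. In the second, change variables by the automorphism $f^n$ of $\mathbb C^k$. We obtain

$$1-\nu(S,\sigma_-)=\lim_{n\to\infty}\int_{\mathbb C^k}(\chi_n\circ f^n)\;S_n\wedge\Theta .\tag{8}$$

From $\ell\ge-\rho$ and (3) we get $\lambda^{-n}\ell\circ f^n\ge-G_n\ge-(\rho+C)$. Hence

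$$\eta_M:=h\Big(-\frac{\rho+C}{M}\Big)\ \le\ \chi_n\circ f^n\ \le\ 1\qquad\text{on }\mathbb C^k .$$

So the integral in (8) lies between $\int\eta_M\,S_n\wedge\Theta$ and $\int_{\mathbb C^k}S_n\wedge\Theta=1-c_n$. The function $\eta_M$ is smooth, has compact support in $\mathbb C^k$, and does not depend on $n$. Part (A) therefore gives

$$(1-c)\int\eta_M\;T_+\wedge\Theta\ \le\ 1-\nu(S,\sigma_-)\ \le\ 1-c .$$

Now let $M\to\infty$. The functions $\eta_M$ increase to $1$ on $\mathbb C^k$, and $T_+\wedge\Theta$ is a probability measure with no mass on $H$. So the left side tends to $1-c$, and $\nu(S,\sigma_-)=c$. This proves (B). ∎
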